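\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{prob}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}

\title{THE COMPLEXITY OF EVALUATING GAMMA-POLYNOMIALS OF GRAPH-ASSOCIAHEDRA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Cardinal, Merino and M\"utze by proving that it is $\shP$-complete to count the vertices of a graph-associahedron, or equivalently the elimination trees of a graph, even for split graphs and for planar graphs. The proof follows the face shavings that occur when leaves are attached to a graph, and shows that the $\gamma$-polynomial is $\shP$-hard to evaluate at every nonzero rational number. We also show that the number of vertices is $\NP$-hard to approximate within an exponential factor, and we determine the complexity of the exact problem on every minor-closed class of graphs.
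\end{abstract}

\maketitle

\section{Introduction}

A connected graph $G$ with $n$ vertices determines a building set $\B(G)$ and a simple polytope $P_{\B(G)}$ of dimension $n-1$, its \emph{graph-associahedron} (see \cite{cd}, \cite{po} Section 7 and \cite{prw}). The vertices of this polytope correspond to the elimination trees of $G$, and we write $e(G)$ for their number. Thus $e(G)$ is a Catalan number when $G$ is a path and is $n!$ when $G$ is complete. In terms of the $\gamma$-polynomial,
\begin{equation}
e(G)=2^{n-1}\gamma(\B(G))(1/4). \label{eqvertices}
\end{equation}
Cardinal, Merino and M\"utze gave an efficient algorithm that lists the elimination trees of a chordal graph, and raised the question of counting them.

\begin{prob}
\cite{cmm}. What is the computational complexity of finding $e(G)$, given $G$? \label{bigprob}
\end{prob}

Postnikov's recurrence for $e(G)$ takes exponential time in general, and formulas are known for a number of families of graphs \cite{po,prw}. The closest hardness result that we know concerns facets instead of vertices. Sutner, Satyanarayana and Suffel \cite{sss} proved that counting connected induced subgraphs is $\shP$-complete for split graphs and for planar graphs. This shows that the linear coefficient of the $\gamma$-polynomial is hard to compute, but it does not settle the complexity of any one value of the polynomial, such as (\ref{eqvertices}). We know of no earlier solution of Problem \ref{bigprob}.

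In this paper we show that computing $e(G)$ is $\shP$-complete for split graphs, which are chordal, and for planar graphs. On the same two classes it is $\shP$-hard to evaluate the $\gamma$-polynomial, or the $h$-polynomial, at any fixed nonzero rational number. In the other direction, both polynomials can be found in polynomial time for trees, and more generally for graphs of bounded treewidth. Together these results cover every minor-closed class. We also show that for some constant $\rho>1$ it is $\NP$-hard to approximate $e(G)$ within a factor $\rho^n$ on split graphs. This is best possible apart from the value of $\rho$.

The main tool comes from Aisbett's proof \cite[Theorem 4.1]{ai} that tree shifts lower the $\gamma$-polynomial. That proof removes a leaf $v$, and then restores the sets containing $v$ one at a time, larger sets first. By a result of Volodin \cite{vol}, each step shaves a face and changes the $\gamma$-polynomial by a product of a restriction term and a contraction term. Aisbett compares these changes for two different graphs. We instead attach many leaves to one vertex, and find that the changes satisfy a three term recurrence that can be solved backwards. Recovering a hard quantity by interpolation from a family of modified instances is a standard method, which goes back to Valiant \cite{val2}; see \cite{jvw} for its use in classifying the values of the Tutte polynomial.

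Section 2 fixes notation for building sets and their polynomials. Section 3 derives the recurrence, and uses it to count the connected orderings of a graph. Section 4 introduces an operation called clique thickening, which isolates some of these orderings. Section 5 treats split graphs, exactly in Theorem \ref{splitthm} and approximately in Theorem \ref{approxthm}. Section 6 treats planar graphs and bounded treewidth, and ends with the classification in Theorem \ref{dichotomy}. Throughout, $\shP$-hardness refers to polynomial time Turing reductions.

\section{Building sets and graph-associahedra}

A \emph{building set} $\B$ on a finite set $S$ is a collection of nonempty subsets of $S$ that contains all singletons, and contains the union of any two of its members that intersect. It is \emph{connected} if $S\in\B$. Its \emph{nestohedron} $P_\B$ is the Minkowski sum of the coordinate simplices indexed by the members of $\B$, and is a simple polytope. The building set is \emph{flag} if each member with at least two elements is a disjoint union of two members; this is equivalent to $P_\B$ being flag \cite[Corollary 2.6]{ai}. For $I\subseteq S$ the \emph{restriction} and the \emph{contraction} are
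\[
\B|_I:=\{J\in\B \mid J\subseteq I\},\qquad \B/I:=\{J-I \mid J\in\B,\ J\not\subseteq I\}.
\]

All graphs are finite and simple. Let $G$ be a connected graph with vertex set $V$, where $|V|=n$. A \emph{tube} is a nonempty set $I\subseteq V$ whose induced subgraph $G[I]$ is connected. The tubes form a flag building set $\B(G)$. Two tubes are \emph{compatible} if one contains the other, or if they are disjoint and no edge joins them.

\begin{thm}
\cite{cd}, \cite[Theorem 7.4]{po}. The polytope $P_{\B(G)}$ has dimension $n-1$. Its faces of codimension $j$ correspond to the sets of $j$ pairwise compatible tubes different from $V$. \label{facethm}
\end{thm}

Hence $e(G)$ counts the sets of $n$ pairwise compatible tubes, one of which is necessarily $V$. These are the sets of subtrees of the elimination trees of $G$. Such a set can be checked in polynomial time, so the function $e$ belongs to $\shP$.

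Let $P$ be a simple polytope of dimension $d$ with $f_i$ faces of dimension $i$. Its $h$-polynomial is symmetric, and its $\gamma$-polynomial $\sum_i\gamma_it^i$ is defined by
\[
h(P)(t):=\sum_i f_i(t-1)^i=\sum_i\gamma_it^i(1+t)^{d-2i}.
\]
We write $\gamma(\B)$ for the $\gamma$-polynomial of $P_\B$. In order to treat all evaluations together, we fix rational numbers $a$ and $b$ for the whole paper and put
\[
w(P):=\sum_i\gamma_i\,a^{d-2i}b^i,\qquad w(G):=w(P_{\B(G)}).
\]
The choice $(a,b)=(1,t)$ gives the value of the $\gamma$-polynomial at $t$, and $(a,b)=(1+t,t)$ gives the value of the $h$-polynomial. In particular $(2,1)$ gives $e(G)$, and $(3,2)$ gives the number of nonempty faces. When $d$ is even, $(0,1)$ gives the last coefficient $\gamma_{d/2}$. If $b=0$ then $w(G)=a^{n-1}$, so only $b\ne0$ is of interest.

For tubes $I\subsetneq J$, let $J/I$ be the graph on $J-I$ in which two vertices are adjacent if they are adjacent in $G$, or if each has a neighbour in $I$. Its building set is $(\B(G)|_J)/I$. We also put $J/\emptyset:=G[J]$.

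\begin{lemma}
Let $I\subsetneq J$ be tubes, and let $A$ be the set of vertices of $J-I$ with a neighbour in $I$. Then $A$ is a nonempty clique of $J/I$. The map $L\mapsto L-I$ is a bijection from the tubes $L$ with $I\subsetneq L\subsetneq J$ to the tubes of $J/I$ that meet $A$ and differ from $J-I$. The restriction of $J/I$ to $L-I$ is $L/I$, and its contraction by $L-I$ is $J/L$. \label{quotlem}
\end{lemma}

\begin{proof}
The set $A$ is nonempty because $J$ is connected, and is a clique by definition. A nonempty set $K\subseteq J-I$ is a tube of $J/I$ meeting $A$ exactly when every component of $G[K]$ meets $A$, that is, exactly when $K\cup I$ is a tube of $G$. The claim about restriction is immediate. Since $L-I$ meets $A$, a vertex of $J-L$ has a neighbour in $L-I$ in the graph $J/I$ if and only if it has a neighbour in $L$ in the graph $G$. This gives the claim about contraction.
\end{proof}

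\section{Face shavings at a leaf}

Adding one member to a flag building set, in such a way that it stays a flag building set, shaves a face of codimension two from the nestohedron. The effect on the $\gamma$-polynomial is as follows.

\begin{lemma}
\cite[Corollary 1]{vol}, \cite[Lemma 3.3]{ai}. Suppose that $\B$ and $\B'=\B\cup\{J\}$ are connected flag building sets on the same set, and that $J\notin\B$. Then
\[
\gamma(\B')=\gamma(\B)+t\,\gamma(\B|_J)\,\gamma(\B/J).
\]
\label{vollem}
\end{lemma}

The next lemma is the step used for a leaf in the proof of \cite[Theorem 4.1]{ai}. We need it for a vertex whose neighbours form an arbitrary clique, because this is what a leaf becomes in a contraction.

\begin{lemma}
Let $A$ be a nonempty clique in a connected graph $G$ on $V$. Let $G^+$ be obtained by adding a vertex $v$ whose set of neighbours is $A$. Then
\[
w(G^+)=a\,w(G)+b\sum_{I}w(G[I])\,w(V/I),
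\]
where $I$ runs over the tubes of $G$ that meet $A$ and differ from $V$. \label{simplicial}
\end{lemma}

\begin{proof}
Since $A$ is a clique, the tubes of $G^+$ are the tubes of $G$, the set $\{v\}$, and the sets $I\cup\{v\}$ for tubes $I$ of $G$ that meet $A$. Begin with the flag building set $\B(G)\cup\{\{v\},V\cup\{v\}\}$. Its nestohedron is combinatorially a prism over $P_{\B(G)}$ \cite{er}, so it has the same $\gamma$-polynomial as $\B(G)$. Now add the remaining sets $I\cup\{v\}$ in order of decreasing size.

Each collection obtained on the way is a building set. Indeed, suppose that $I\cup\{v\}$ is present and intersects a member $L$ or $L\cup\{v\}$, where $L$ is a tube of $G$. Then $I\cup L$ is a tube: in the first case $I$ and $L$ intersect, and in the second both meet $A$. The union $I\cup L\cup\{v\}$ is either equal to $I\cup\{v\}$ or larger, and so it is present. Each collection is also flag, because $I\cup\{v\}$ is the disjoint union of the members $I$ and $\{v\}$.

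Let $\B$ be the collection just before $J=I\cup\{v\}$ is added. No smaller set of this form has been added, so $\B|_J=\B(G[I])\cup\{\{v\}\}$, which has the same $\gamma$-polynomial as $\B(G[I])$. Every member of $\B$ other than $\{v\}$ becomes a tube of $G$ when $v$ is deleted, and every tube of $G$ is in $\B$. Hence $\B/J=\B(G)/I$. By Lemma \ref{vollem},
\[
\gamma(\B(G^+))=\gamma(\B(G))+t\sum_I\gamma(\B(G[I]))\,\gamma(\B(V/I)).
\]
If $|V|=n$, the polytopes of $G^+$ and $G$ have dimensions $n$ and $n-1$, and the two polytopes in each summand have total dimension $n-2$. The formula for $w$ follows.
\end{proof}

Fix a vertex $r$ of $G$, called the \emph{root}. A \emph{$j$-chain} is a sequence
\[
\emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_j\subsetneq I_{j+1}=V
\]
in which $I_1,\dots,I_{j+1}$ are tubes containing $r$. Its \emph{weight} is $\prod_{i=1}^{j+1}w(I_i/I_{i-1})$. Let $\Phi_j(G)$ be the total weight of all $j$-chains, and put $\Phi_{-1}(G):=0$. Note that $\Phi_0(G)=w(G)$.

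\begin{prop}
If $G'$ is obtained from $G$ by attaching a leaf $v$ to the root, then for all $j\ge0$
\begin{equation}
\Phi_j(G')=j\,\Phi_{j-1}(G)+(j+1)a\,\Phi_j(G)+(j+1)b\,\Phi_{j+1}(G). \label{eqrec}
\end{equation}
\label{recprop}
\end{prop}

\begin{proof}
Take a $j$-chain $(I_0',\dots,I_{j+1}')$ of $G'$, and let $i$ be the least index with $v\in I_i'$. Put $I_k=I_k'-\{v\}$. For $k\ge1$ this is a tube of $G$ containing $r$. For $k\ne i$ the graph $I_k'/I_{k-1}'$ is equal to $I_k/I_{k-1}$, since the only neighbour of $v$ is $r$.

Suppose first that $I_i=I_{i-1}$. Then $i\ge2$, because $r\in I_1$. The $i$th factor of the weight is $1$, and omitting the repeated set leaves a $(j-1)$-chain of $G$ of the same weight. Any one of the $j$ nonempty sets of a $(j-1)$-chain can be the repeated one. So these chains contribute $j\Phi_{j-1}(G)$.

Now suppose that $I_i\ne I_{i-1}$. Then $(I_0,\dots,I_{j+1})$ is a $j$-chain of $G$, and each pair consisting of a $j$-chain of $G$ and an index $1\le i\le j+1$ occurs once. The graph $I_i'/I_{i-1}'$ is obtained from $I_i/I_{i-1}$ by joining $v$ to a clique. This clique is $\{r\}$ if $i=1$, and is the clique of Lemma \ref{quotlem} if $i\ge2$. By Lemmas \ref{quotlem} and \ref{simplicial},
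\[
w(I_i'/I_{i-1}')=a\,w(I_i/I_{i-1})+b\sum_L w(L/I_{i-1})\,w(I_i/L),
\]
where $L$ runs over the tubes containing $r$ with $I_{i-1}\subsetneq L\subsetneq I_i$. The first term contributes $(j+1)a\Phi_j(G)$. In the second, inserting $L$ produces a $(j+1)$-chain of $G$, and each such chain is produced once for each of its $j+1$ sets other than $\emptyset$ and $V$. This contributes $(j+1)b\Phi_{j+1}(G)$.
\end{proof}

An ordering of the vertices of $G$ is \emph{connected} if every vertex but the first is preceded by one of its neighbours. These are called successive vertex orderings in \cite{fhptz}. Let $c(G,r)$ be the number of connected orderings that begin with $r$, and let
\[
p(G,r):=\frac{c(G,r)}{(n-1)!}.
\]
The $(n-1)$-chains are the sequences of initial segments of these orderings, and each has weight $1$. Therefore $\Phi_{n-1}(G)=c(G,r)$.

\begin{corol}
Let $b\ne0$, and let $G^{(k)}$ be obtained from $G$ by attaching $k$ leaves to $r$. Then $p(G,r)$ can be computed in polynomial time from the numbers $w(G^{(k)})$ with $0\le k\le n-1$. \label{leafcor}
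\end{corol}

\begin{proof}
We are given $\Phi_0(G^{(k)})$ for $k\le n-1$. Since $b\ne0$, Equation (\ref{eqrec}) expresses $\Phi_{j+1}(G^{(k)})$ in terms of $\Phi_j(G^{(k+1)})$, $\Phi_j(G^{(k)})$ and $\Phi_{j-1}(G^{(k)})$. By induction on $j$ we obtain $\Phi_j(G^{(k)})$ whenever $j+k\le n-1$, and in particular $\Phi_{n-1}(G)$. This takes $O(n^2)$ operations on rational numbers of polynomial length.
\end{proof}

\begin{example}
Let $G$ be the path on three vertices, rooted at its centre, and let $(a,b)=(1,t)$. The stars $G$, $G^{(1)}$ and $G^{(2)}$ have $\gamma$-polynomials $1+t$, $1+4t$ and $1+11t+5t^2$. Equation (\ref{eqrec}) with $j=0$ gives $\Phi_1(G)=3$ and $\Phi_1(G^{(1)})=7+5t$. With $j=1$ it gives
\[
c(G,r)=\Phi_2(G)=\frac{(7+5t)-(1+t)-2\cdot3}{2t}=2.
\]
\end{example}

\section{Clique thickenings}

Let $G$ be a connected graph with $n\ge2$ vertices and root $r$, and let $A_1,\dots,A_m$ be a list of nonempty cliques of $G$. For an integer $M\ge0$, the \emph{clique thickening} $G_M$ is obtained by adding, for each $i$, $M$ new vertices whose set of neighbours is $A_i$. For an ordering $\pi$ of some of the vertices of $G$, let $u_k(\pi)$ be the number of indices $i$ such that $A_i$ contains none of the first $k$ vertices of $\pi$.

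\begin{lemma}
We have
\begin{equation}
p(G_M,r)=\sum_\pi\prod_{k=1}^{n-1}\frac{1}{n-k+Mu_k(\pi)}, \label{eqhook}
\end{equation}
where $\pi$ runs over the connected orderings of $G$ that begin with $r$. \label{hooklem}
\end{lemma}

\begin{proof}
An ordering of $G_M$ beginning with $r$ is connected if and only if it induces a connected ordering of $G$ and each new vertex follows some vertex of its clique. Sufficiency is clear. For necessity, suppose that a vertex $y$ of $G$ is preceded by a new neighbour $s$. Then $s$ is itself preceded by a vertex of its clique, and that vertex is an earlier neighbour of $y$ in $G$.

Fix the induced ordering $\pi=(\pi_1,\dots,\pi_n)$. Form a rooted tree in which $\pi_{k+1}$ is a child of $\pi_k$, and each new vertex is a child of the first vertex of its clique. We must count the orderings in which every vertex follows its parent. By the hook length formula for trees \cite[Section 5.1.4]{kn}, their number is $(n+mM)!$ divided by the product of the sizes of all subtrees. The subtree at $\pi_1$ has size $n+mM$, the subtree at $\pi_{k+1}$ has size $n-k+Mu_k(\pi)$, and the others have size $1$. Dividing by $(n+mM-1)!$ gives the result.
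\end{proof}

Call a tube a \emph{transversal} if it contains $r$ and meets every $A_i$. For a transversal $U$, let $q(U)$ be the probability that a uniformly random ordering of $V-U$ has the following property: each vertex either has a neighbour in $U$, or is preceded by a neighbour.

\begin{lemma}
Suppose that every transversal has at least $\tau+1$ vertices, where $\tau\le n-1$. Then
\begin{equation}
\lim_{M\to\infty}M^\tau p(G_M,r)=\sum_U q(U)\sum_\sigma\prod_{k=1}^{\tau}\frac1{u_k(\sigma)}, \label{eqlimit}
\end{equation}
where $U$ runs over the transversals with $\tau+1$ vertices, and $\sigma$ over the connected orderings of $G[U]$ that begin with $r$. This limit can be computed in polynomial time from the numbers $p(G_M,r)$ with $0\le M\le(n-1)m$. \label{limitlem}
\end{lemma}

\begin{proof}
The initial segments of a connected ordering $\pi$ are tubes, so $u_k(\pi)>0$ for $k\le\tau$. If also $u_{\tau+1}(\pi)>0$, then the term of $\pi$ in (\ref{eqhook}) is $O(M^{-\tau-1})$. Otherwise the first $\tau+1$ vertices of $\pi$ form a transversal $U$, in some order $\sigma$, and the factors with $k>\tau$ have product $1/(n-\tau-1)!$. For given $U$ and $\sigma$ there are $(n-\tau-1)!\,q(U)$ ways to complete $\pi$. This proves (\ref{eqlimit}).

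Let $Q(M):=\prod_{i=1}^{n-1}\prod_{j=0}^{m}(i+jM)$, a polynomial of degree $(n-1)m$. It is divisible by the denominator of every term of (\ref{eqhook}). Hence $Q(M)p(G_M,r)$ is a polynomial in $M$ of degree at most $(n-1)m$, and it can be found by interpolation from the given values. The limit is its coefficient of $M^{(n-1)m-\tau}$ divided by the leading coefficient of $Q$.
\end{proof}

\section{Split graphs}

A graph is \emph{split} if its vertex set is the disjoint union of a clique and an independent set. Every split graph is chordal.

\begin{thm}
If $b\ne0$, then it is $\shP$-hard to compute $w(G)$ for connected split graphs $G$. In particular, computing $e(G)$ for these graphs is $\shP$-complete. \label{splitthm}
\end{thm}

\begin{proof}
Counting the perfect matchings of a graph $F$ is $\shP$-complete \cite{val1}. We may assume that $F$ has $2\tau\ge2$ vertices, none of them isolated. Let $G$ be the complete graph whose vertices are the edges of $F$ together with a root $r$. For each vertex $y$ of $F$, let $A_y$ be the set of edges of $F$ at $y$. These sets are cliques of $G$.

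A transversal consists of $r$ and a set of edges covering all vertices of $F$. So it has at least $\tau+1$ vertices, with equality exactly when the edges form a perfect matching. Let $U$ be a transversal of this size. Since $G$ is complete, $q(U)=1$ and all $\tau!$ orderings $\sigma$ of $U$ that begin with $r$ are connected. Each of them has $u_k(\sigma)=2(\tau+1-k)$, so $U$ contributes $\tau!/(2^\tau\tau!)=2^{-\tau}$ to (\ref{eqlimit}). The limit is therefore $2^{-\tau}$ times the number of perfect matchings of $F$.

By Lemma \ref{limitlem} and Corollary \ref{leafcor}, the limit can be computed in polynomial time from the values of $w$ on polynomially many graphs $(G_M)^{(k)}$ of polynomial size. All of these graphs are connected and split, with clique $G$.
\end{proof}

\begin{example}
Let $F$ be a cycle of length four, so that $\tau=2$. The first edge of $\pi$ can be chosen in four ways, and the second edge is either opposite to it (one choice) or adjacent to it (two choices). Equation (\ref{eqhook}) gives
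\[
p(G_M,r)=\frac{4}{4+4M}\cdot\frac1{3+2M}\left(1+\frac4{2+M}\right)=\frac{M+6}{(M+1)(M+2)(2M+3)}.
\]
Thus $2^2M^2p(G_M,r)$ tends to $2$, the number of perfect matchings of $F$.
\end{example}

Interpolation needs exact values, so approximation requires a different argument. Let $G$ be a connected split graph on $n$ vertices, with nonempty clique $K$ and independent set $S$. For $s\in S$ let $N(s)\subseteq K$ be its set of neighbours. Let $\beta(G)$ be the number of orderings of $V$ in which every $s\in S$ is preceded by a neighbour. Give the vertices independent uniform values $y_v\in[0,1]$ and list them in decreasing order. The condition on $s$ is then $y_s<\max_{v\in N(s)}y_v$, so
\begin{equation}
\frac{\beta(G)}{n!}=\int_{[0,1]^K}\prod_{s\in S}\max_{v\in N(s)}y_v\,dy. \label{eqint}
\end{equation}

\begin{lemma}
We have $\beta(G)\le e(G)\le\exp(2\sqrt n)\,\beta(G)$. \label{betalem}
\end{lemma}

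\begin{proof}
An ordering counted by $\beta(G)$ starts in $K$ and is connected. Its initial segments are $n$ pairwise compatible tubes, which proves the first inequality.

Now let $T$ be any set of $n$ pairwise compatible tubes. Those that miss $K$ are the singletons of some set $S'\subseteq S$. The remaining $n-|S'|$ tubes meet the clique $K$, so they form a chain. If $L$ is one of them and $s\in S'$, then $s\in L$ if and only if $L$ meets $N(s)$. One direction holds because $L$ is connected, and the other because $L$ is compatible with $\{s\}$. Thus $L$ is determined by $S'$ and $L-S'$. It follows that the sets $L-S'$ are distinct, so they are the initial segments of an ordering of $V-S'$, and this ordering together with $S'$ determines $T$. The smallest tube of $T$ containing a vertex $s\in S-S'$ also contains a neighbour of $s$, so the ordering is counted by $\beta(G-S')$.

Appending the vertices of $S'$ in any order shows that $|S'|!\,\beta(G-S')\le\beta(G)$. Hence
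\[
e(G)\le\sum_{S'\subseteq S}\beta(G-S')\le\beta(G)\sum_{j\ge0}\frac{n^j}{(j!)^2}\le\exp(2\sqrt n)\,\beta(G).\qedhere
\]
\end{proof}

\begin{thm}
There is a constant $\rho>1$ such that it is $\NP$-hard to approximate $e(G)$ within a factor $\rho^n$, for connected split graphs $G$ with $n$ vertices. On the other hand, every such graph satisfies $2^{-n}n!\le e(G)\le n!$. \label{approxthm}
\end{thm}

\begin{proof}
The upper bound $e(G)\le n!$ holds for all graphs, since the normal fan of $P_{\B(G)}$ coarsens the braid fan \cite{po}. The lower bound follows from Lemma \ref{betalem} by restricting the integral (\ref{eqint}) to $[1/2,1]^K$.

For the hardness we use the following consequence of the PCP theorem \cite{ak,cc}. There is an $\varepsilon>0$ such that it is $\NP$-hard to estimate the minimum size $\tau$ of a vertex cover of a cubic graph $F$ on $k$ vertices within an additive error $\varepsilon k$. Fix an integer $M\ge2$ with $\ln M\ge5/\varepsilon$, and a rational $\rho>1$ with $2M\ln\rho\le1$. We may assume that $k\ge8M$. Let $G$ be the clique thickening of the complete graph on the vertices of $F$, with $M$ new vertices for each edge of $F$. It is split, and has $n=k+3kM/2\le2kM$ vertices. The integral (\ref{eqint}) is
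\[
J=\int_{[0,1]^k}\prod_{ij\in E(F)}\max(y_i,y_j)^M\,dy.
\]

Requiring $y_i\ge1-1/M$ for all $i$ in a minimum vertex cover shows that
\[
J\ge M^{-\tau}(1-1/M)^{3kM/2}\ge8^{-k}M^{-\tau}.
\]
For any $y$, choosing an end of larger value from each edge gives a vertex cover $C$, and the integrand is at most $\prod_{i\in C}y_i^M$. Summing over all vertex covers gives
\[
J\le\sum_C(M+1)^{-|C|}\le2^kM^{-\tau}.
\]
By Lemma \ref{betalem}, the number $\ln(n!/e(G))$ differs from $\tau\ln M$ by at most $k\ln8+2\sqrt n$. If $E$ is within a factor $\rho^n$ of $e(G)$, then
\[
\bigl|\ln(n!/E)-\tau\ln M\bigr|\le k\ln8+2\sqrt{2kM}+2kM\ln\rho\le k\ln8+2k<5k.
\]
Dividing by $\ln M$, we obtain an estimate of $\tau$ with error less than $\varepsilon k$.
\end{proof}

In particular, $e(G)$ has no fully polynomial randomized approximation scheme on split graphs unless $\NP=\mathsf{RP}$.

\section{Minor-closed classes}

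A clique thickening of a planar graph is again planar, provided that each clique is a vertex or an edge. We use such thickenings to prove the following theorem.

\begin{thm}
If $b\ne0$, then it is $\shP$-hard to compute $w(G)$ for connected planar graphs $G$. In particular, computing $e(G)$ for these graphs is $\shP$-complete. \label{planarthm}
\end{thm}

\begin{proof}
Suppose that we can compute $w$ on connected planar graphs. Attaching leaves preserves planarity, so by Corollary \ref{leafcor} we can compute $p$ on rooted connected planar graphs.

For a graph $F$ let $Z_F(x):=\sum_Ix^{|I|}$, where $I$ runs over the independent sets. Computing $Z_F(1)$ for planar $F$ is $\shP$-complete \cite{vad}. Since $Z_F$ is multiplicative over components, we may assume that $F$ is connected, with vertex set $W$ and maximum degree $\Delta\ge1$. For $d\ge\Delta$, attach pendant edges to $F$ until every vertex of $W$ has degree $d$. Call the result $F_d$, let $m_d$ be its number of edges, and fix an embedding of $F_d$ in the plane.

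We construct a graph $G$ as follows. Subdivide each edge of $F_d$ twice, and call the two new vertices the \emph{halves} of that edge. In each face place a \emph{face vertex}, and join it to both halves of every edge on the boundary of the face. Finally, delete the outer ends of the added pendant edges. Then $G$ is connected and planar. The neighbours of a vertex $y\in W$ are $d$ halves, and no half is adjacent to two vertices of $W$. Let the root $r$ be one of the face vertices. As the cliques $A_i$ take each of the other face vertices, and the pair of halves of each edge. Let $\tau$ be the number of these cliques.

The cliques are disjoint and avoid $r$, so a transversal has at least $\tau+1$ vertices. A transversal $U$ of this size consists of all face vertices and one half of each edge. Conversely, for each of the $2^{m_d}$ sets $U$ of this form, $G[U]$ is isomorphic to the incidence graph $\Lambda$ of the faces and edges of $F_d$. This graph is connected, because the dual of a plane graph is connected. So every such $U$ is a transversal. Each vertex of $U-\{r\}$ lies in exactly one clique, so $u_k(\sigma)=\tau+1-k$ for every $\sigma$, and
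\[
\sum_\sigma\prod_{k=1}^\tau\frac1{u_k(\sigma)}=\frac{c(\Lambda,r)}{\tau!}=p(\Lambda,r).
\]
This positive number does not depend on $U$. We can compute it, as $\Lambda$ is planar.

We now find $q(U)$. Call $y\in W$ \emph{bare} if none of its $d$ neighbours is in $U$. Every half is adjacent to a face vertex, so the bare vertices are the only vertices outside $U$ with no neighbour in $U$. A bare vertex is preceded by a neighbour unless it comes first among itself and its $d$ neighbours. These sets of $d+1$ vertices are disjoint for different bare vertices, so the events are independent. Hence
\[
q(U)=\prod_{y\text{ bare}}\left(1-\frac1{d+1}\right)=\sum_{I}\left(\frac{-1}{d+1}\right)^{|I|},
\]
where $I$ runs over the sets of bare vertices. Two vertices that are adjacent in $F$ cannot both be bare, because $U$ contains a half of the edge between them. If $I\subseteq W$ is independent in $F$, then all its vertices are bare for exactly $2^{m_d-d|I|}$ choices of $U$. Lemma \ref{limitlem} therefore gives
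\[
\lim_{M\to\infty}M^\tau p(G_M,r)=2^{m_d}\,p(\Lambda,r)\,Z_F\!\left(\frac{-1}{(d+1)2^d}\right).
\]

The graphs $G_M$ are planar, so the same lemma lets us compute the left side in polynomial time. Taking $d=\Delta,\dots,\Delta+|W|$, we obtain the values of $Z_F$ at $|W|+1$ distinct points. Interpolation then yields $Z_F(1)$.
\end{proof}

For graphs of bounded treewidth we use the lattice points of the normal fan of $P_{\B(G)}$, which is described in \cite{po}. For $x\in\mathbb{Z}_{\ge0}^V$ and $\ell\ge1$, let $G[x\ge\ell]$ be the subgraph induced on the vertices $v$ with $x_v\ge\ell$. Let $H(x)$ be the total number of components of these subgraphs, summed over $\ell\ge1$.

\begin{lemma}
For a connected graph $G$ with $n$ vertices,
\[
\frac{h(P_{\B(G)})(t)}{(1-t)^n}=\sum_{x\in\mathbb{Z}_{\ge0}^V}t^{H(x)}.
\]
\label{levellem}
\end{lemma}

\begin{proof}
By Theorem \ref{facethm} and the symmetry of the $h$-polynomial,
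\[
h(P_{\B(G)})(t)=\sum_Tt^{|T|}(1-t)^{n-1-|T|},
\]
where $T$ runs over the sets of pairwise compatible tubes different from $V$. So the left side in the lemma counts, by size, the multisets of pairwise compatible tubes, with $V$ now allowed. To such a multiset associate the sum $x$ of the indicator vectors of its tubes. The maximal tubes are disjoint and nonadjacent, so they are the components of $G[x\ge1]$. Removing one copy of each of them lowers every positive entry of $x$ by one. By induction, the multiset consists of the components of the graphs $G[x\ge\ell]$. Conversely, for any $x$ these components are pairwise compatible and their indicator vectors sum to $x$.
\end{proof}

\begin{thm}
For each fixed $k$, the $h$-polynomial and the $\gamma$-polynomial of $P_{\B(G)}$ can be computed in polynomial time for connected graphs $G$ of treewidth at most $k$. \label{widththm}
\end{thm}

\begin{proof}
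The $h$-polynomial has degree $n-1$, and $H(x)\ge\max_vx_v$. By Lemma \ref{levellem} it is enough to compute $\sum t^{H(x)}$ over $x\in\{0,\dots,n\}^V$.

Consider graphs with a distinguished \emph{boundary} of at most $k+1$ vertices. From a nice tree decomposition \cite[Chapter 7]{cy} we obtain in polynomial time a construction of $G$, with empty boundary, from copies of the empty graph by polynomially many of the following operations:
\begin{enumerate}
\item add an isolated boundary vertex,
\item add an edge between two boundary vertices,
\item declare that a vertex is no longer in the boundary,
\item take the union of two graphs that have the same boundary and share no other vertex.
\end{enumerate}
Let $D$ be a graph in this construction, with boundary $X$, and let $x$ assign values in $\{0,\dots,n\}$ to its vertices. The \emph{profile} of $x$ is the sequence $(\Pi_1,\dots,\Pi_n)$, where $\Pi_\ell$ is the partition of $\{v\in X\mid x_v\ge\ell\}$ given by the components of $D[x\ge\ell]$. Two vertices that share a block of $\Pi_\ell$ also share a block at every lower level. So the profile is determined by the number of levels at which $v$ and $v'$ share a block, for $v,v'\in X$ not necessarily distinct. Hence there are at most $(n+1)^{(k+1)^2}$ profiles. Let $H'(x)$ be the number of components of the graphs $D[x\ge\ell]$ that avoid $X$, summed over $\ell$. For each profile we store the polynomial $\sum t^{H'(x)}$, taken over all $x$ with that profile.

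These polynomials are updated as follows, adding together all contributions to the same new profile. In (1) we choose the value $x_v$ of the new vertex, and add the block $\{v\}$ to $\Pi_\ell$ for $\ell\le x_v$. In (2) we merge the blocks of the two ends at each level where both are present. In (3) we delete the vertex $v$ from every partition, and multiply by $t$ once for each level at which $\{v\}$ was a block. In (4) we take each pair of profiles with the same values on $X$, form the join of the two partitions at each level, and multiply the two polynomials. All degrees are at most $n^2$ and all coefficients are at most $(n+1)^n$, so each update takes polynomial time. At the end $X$ is empty and $H'=H$.
\end{proof}

\begin{thm}
Let $\mathcal{C}$ be a minor-closed class of graphs, and let $b\ne0$. If $\mathcal{C}$ has bounded treewidth, then $w(G)$ can be computed in polynomial time for connected $G\in\mathcal{C}$. Otherwise this problem is $\shP$-hard. In particular, computing $e(G)$ on $\mathcal{C}$ takes polynomial time in the first case and is $\shP$-complete in the second. \label{dichotomy}
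\end{thm}

\begin{proof}
The first statement is Theorem \ref{widththm}. By Robertson and Seymour \cite{rs}, a minor-closed class of unbounded treewidth contains every planar graph. The second statement therefore follows from Theorem \ref{planarthm}.
\end{proof}

Our reductions all create vertices of large degree, and we do not know whether $e(G)$ remains hard to compute for graphs of bounded degree. We also do not know whether it can be approximated efficiently for planar graphs.

\begin{thebibliography}{99}

\bibitem{ai} N. Aisbett, \emph{Inequalities between gamma-polynomials of graph-associahedra}, Electron. J. Combin. 19 (2012). Numbering refers to the arXiv version.

\bibitem{ak} P. Alimonti and V. Kann, \emph{Some APX-completeness results for cubic graphs}, Theoret. Comput. Sci. 237 (2000), 123--134.

\bibitem{cmm} J. Cardinal, A. Merino and T. M\"utze, \emph{Combinatorial generation via permutation languages. IV. Elimination trees}, arXiv:2106.16204.

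\bibitem{cd} M. Carr and S. L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006), 2155--2168.

\bibitem{cc} M. Chleb\'ik and J. Chleb\'ikov\'a, \emph{Complexity of approximating bounded variants of optimization problems}, Theoret. Comput. Sci. 354 (2006), 320--338.

\bibitem{cy} M. Cygan, F. V. Fomin, \L. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh, \emph{Parameterized Algorithms}, Springer, 2015.

\bibitem{er} N. Yu. Erokhovets, \emph{Gal's conjecture for nestohedra corresponding to complete bipartite graphs}, Proc. Steklov Inst. Math. 266 (2009), 120--132.

\bibitem{fhptz} L. Fang, H. Huang, J. Pach, G. Tardos and J. Zuo, \emph{Successive vertex orderings of fully regular graphs}, J. Combin. Theory Ser. A 199 (2023), 105776.

\bibitem{jvw} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35--53.

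\bibitem{kn} D. E. Knuth, \emph{The Art of Computer Programming}, Volume 3, second edition, Addison-Wesley, 1998.

\bibitem{po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem{prw} A. Postnikov, V. Reiner and L. Williams, \emph{Faces of generalized permutohedra}, Doc. Math. 13 (2008), 207--273.

\bibitem{rs} N. Robertson and P. D. Seymour, \emph{Graph minors. V. Excluding a planar graph}, J. Combin. Theory Ser. B 41 (1986), 92--114.

\bibitem{sss} K. Sutner, A. Satyanarayana and C. Suffel, \emph{The complexity of the residual node connectedness reliability problem}, SIAM J. Comput. 20 (1991), 149--155.

\bibitem{vad} S. P. Vadhan, \emph{The complexity of counting in sparse, regular, and planar graphs}, SIAM J. Comput. 31 (2001), 398--427.

\bibitem{val1} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.

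\bibitem{val2} L. G. Valiant, \emph{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979), 410--421.

\bibitem{vol} V. D. Volodin, \emph{Cubical realizations of flag nestohedra and Gal's conjecture}, arXiv:0912.5478.

\end{thebibliography}

\end{document}
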